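\documentclass[leqno,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ht}{\operatorname{ht}}

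\begin{document}

\title{A coroot criterion for the temperedness of tensor products of induced representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a real reductive group and $H_1,\dots,H_k$ closed subgroups with finitely many components. We prove that the temperedness of $L^2(G/H_1)\otimes\cdots\otimes L^2(G/H_k)$ is decided by at most two inequalities for each simple factor of $G$, one for each dominant coroot. For parabolic subgroups the criterion holds over every local field. It extends a theorem of Benoist, Inoue and Kobayashi on $GL_n$, and it yields the list of all tempered pairs of parabolic subgroups in all real simple groups.
\end{abstract}

Key words and phrases: tempered representation, tensor product, homogeneous space, parabolic induction, coroot

\section{Statement of main results}\label{sec:intro}

Let $G$ be the group of real points of a connected reductive algebraic group. Complex groups are included, by restriction of scalars. Let $H_1,\dots,H_k$ $(k\geq1)$ be closed subgroups with finitely many connected components, and write $\Ind$ for unitary induction. This article answers the following question.

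\begin{problem}\label{q:main}
For which $H_1,\dots,H_k$ is $\Ind_{H_1}^G(\sigma_1)\otimes\cdots\otimes\Ind_{H_k}^G(\sigma_k)$ tempered for every choice of unitary representations $\sigma_i$ of $H_i$?
\end{problem}

We first review what is known.

Benoist, Inoue and Kobayashi \cite[Thm.\ 1.2]{BIK} settled the case of two parabolic subgroups $P,Q$ of $GL_n(\R)$ or $GL_n(\C)$. Their condition is $d(P)+d(Q)\leq n+1$, where $d(P)$ is the size of the largest block of a Levi factor of $P$. They deduced it from a test for subgroups of $GL_n(\R)$ whose Lie algebra is stable under a split Cartan subalgebra \cite[Thm.\ 1.3]{BIK}. For other simple groups they treated the case where $Q$ is opposite to $P$ \cite[Thm.\ 5.1]{BIK}. Spectral information on tensor products for $GL_n$ had also been obtained by Venkatesh \cite{V}, in connection with questions of Clozel.

For general $G$, Benoist and Kobayashi \cite{BK-I,BK-II} characterized the temperedness of $L^2(G/H)$ by an inequality between two piecewise linear functions (Fact \ref{fact:BK}). They solved this inequality case by case for reductive $H$ \cite{BK-III}, and gave geometric forms of it for complex groups \cite{BK-IV}. The criterion has since been extended to arbitrary closed subgroups by Benoist and Liang \cite{BL}, and to induced representations by Liang \cite{L}. These inequalities bear on all the directions of a split torus. Our main point is that only the directions of the coroots of $G$ matter in Problem \ref{q:main}.

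Let $\fa$ be the Lie algebra of a maximal split torus of $G$. Let $\Sigma$ be the set of restricted roots, $m_\alpha$ their multiplicities, and $W$ the Weyl group. Fix a positive system and put $\delta_G=\frac12\sum_{\alpha>0}m_\alpha\alpha$. Set
\[
\Gamma:=\{\gamma\in\Sigma\mid\gamma\text{ is dominant and }2\gamma\notin\Sigma\}.
\]
An irreducible component of $\Sigma$ contributes one element to $\Gamma$ if it is of type $A$, $D$, $E$ or $BC_1$, and two elements otherwise. For a standard parabolic subgroup $P$ with standard Levi factor $L$, and for $\gamma\in\Gamma$, we define the \emph{height}
\[
\Ht_\gamma(P):=\max_{w\in W}\delta_L(w\gamma^\vee).
\]
Conjugate parabolic subgroups are given the same height. Note that $\Ht_\gamma(G)=\delta_G(\gamma^\vee)$.

\begin{theorem}\label{thm:par}
For parabolic subgroups $P_1,\dots,P_k$ of $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $\bigotimes_{i}\Ind_{P_i}^G(\sigma_i)$ is tempered for all unitary representations $\sigma_i$ of $P_i$.
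\item[(ii)] $\bigotimes_{i}\Ind_{P_i}^G(\mathbf 1)$ is tempered.
\item[(iii)] $\Ht_\gamma(P_1)+\cdots+\Ht_\gamma(P_k)\leq(k-1)\Ht_\gamma(G)$ for every $\gamma\in\Gamma$.
\end{itemize}
The same holds for connected semisimple groups over any non-archimedean local field.
\end{theorem}

For $GL_n(\R)$ there is one $\gamma$, and $\Ht_\gamma(P)=d(P)-1$. So the case $k=2$ is the theorem of \cite{BIK}. In general two inequalities are needed for a simple factor (Remark \ref{rem:two}). Theorem \ref{thm:list} lists the solutions of (iii) for $k=2$ and all real simple groups.

Over $\R$ the subgroups need not be parabolic. If an element $Y$ acts diagonalizably on a real vector space $V$, let $\rho_V(Y)$ be half the sum of the absolute values of its eigenvalues. For a closed subgroup $H$ and $\gamma\in\Gamma$ we set
\[
e_\gamma(H):=\min\{\rho_{\fg/\fh}(Y)\mid Y\in\fh\cap\Ad(G)\gamma^\vee\}\in\tfrac12\mathbb N\cup\{\infty\},
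\]
with $\min\emptyset=\infty$.

\begin{theorem}\label{thm:main}
For closed subgroups $H_1,\dots,H_k$ of $G$ with finitely many connected components, the following are equivalent:
\begin{itemize}
\item[(i)] $\bigotimes_{i}\Ind_{H_i}^G(\sigma_i)$ is tempered for all unitary representations $\sigma_i$ of $H_i$.
\item[(ii)] $\bigotimes_{i}L^2(G/H_i)$ is tempered.
\item[(iii)] $e_\gamma(H_1)+\cdots+e_\gamma(H_k)\geq\delta_G(\gamma^\vee)$ for every $\gamma\in\Gamma$.
\end{itemize}
\end{theorem}

For instance, take $G=GL_n(\R)$ and $k=1$. Then $L^2(G/H)$ is tempered if and only if $\rho_\fh(Y)\leq n-1$ for all $Y\in\fh$ conjugate to $\operatorname{diag}(1,-1,0,\dots,0)$. Unlike \cite[Thm.\ 1.3]{BIK}, this does not require $\fh$ to be stable under a Cartan subalgebra. Theorem \ref{thm:main} also determines the least even $p$ for which $L^2(G/H)$ is almost $L^p$ (Corollary \ref{cor:Lp}).

Both theorems come from an algebraic statement. Call an element of $\fg$ \emph{split} if it is conjugate to an element of $\fa$. Call it a \emph{coroot vector} if it is conjugate to a non-zero multiple of $\alpha^\vee$ for some $\alpha\in\Sigma$. A coroot vector is then conjugate to a positive multiple of $\gamma^\vee$ for some $\gamma\in\Gamma$.

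\begin{theorem}\label{thm:witness}
Let $H$ be an algebraic subgroup of $G$. If $2\rho_\fh(Y)>\rho_\fg(Y)$ for some split $Y\in\fh$, then the same inequality holds for some coroot vector $Y$ of $\fg$ lying in $[\fh,\fh]$.
\end{theorem}

In the terminology of \cite{BK-III}, a witness vector can always be found among the coroots. The proof is an induction that uses no classification. Some of its ingredients have precedents. Testing on the edges of polyhedral cones is used in \cite{BK-I,BIK}, passing to an intermediate parabolic subgroup in \cite{BK-II}, and computing $\rho$-functions on stabilizers in \cite{BK-III}. Our Step 3 is modelled on the local structure theorem of \cite{BLV}.

Two questions are not treated here. When (iii) fails, we do not determine which individual choices of the $\sigma_i$ give a tempered product. Over non-archimedean fields we consider only parabolic subgroups.

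Section \ref{sec:pre} collects the results that we quote. Section \ref{sec:pf} derives Theorem \ref{thm:main} and the archimedean case of Theorem \ref{thm:par} from Theorem \ref{thm:witness}, which is proved in Section \ref{sec:wit}. Section \ref{sec:list} contains the classification. The appendix deals with non-archimedean fields by a separate argument.

\section{Preliminaries}\label{sec:pre}

\subsection{Tempered representations}

For a $G$-manifold $X$, let $\lambda_X$ be the unitary representation on the space $L^2(X)$ of square integrable half-densities. Thus $\bigotimes_iL^2(G/H_i)=L^2(\prod_iG/H_i)$.

A unitary representation is \emph{tempered} if it is weakly contained in $L^2(G)$. This property depends only on the restriction to the group $G'$ of real points of the derived group \cite[Sect.\ 2.2.1]{BK-II}. A representation of $G'$ is \emph{almost $L^p$} if the coefficients between the vectors of some dense subspace lie in $L^{p+\varepsilon}(G')$ for all $\varepsilon>0$.

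Let $K$ be a maximal compact subgroup of $G'$ and $\Xi$ the Harish-Chandra function. One has $\Xi\in L^{2+\varepsilon}(G')$ for all $\varepsilon>0$, and
\begin{equation}\label{eq:Xi}
\Xi(\exp Y)\leq C(1+\|Y\|)^de^{-\delta_G(Y)}\quad\text{for dominant }Y\in\fa\cap\fg',
\end{equation}
with constants $C,d$ \cite[Prop.\ 7.15]{Kn}.

\begin{fact}[\cite{CHH}]\label{fact:CHH}
A unitary representation $\pi$ of $G'$ is tempered if and only if it is almost $L^2$. In that case $|(\pi(g)v,v)|\leq\|v\|^2\,\Xi(g)$ for every $K$-fixed vector $v$.
\end{fact}

The next lemma is the Herz majoration principle, cf.\ \cite[Lem.\ 3.2]{BK-II}.

\begin{lemma}\label{lem:Herz}
If $\bigotimes_iL^2(G/H_i)$ is tempered, so is $\Pi=\bigotimes_i\Ind_{H_i}^G(\sigma_i)$.
\end{lemma}

\begin{proof}
The representation $\Pi$ acts on half-densities on $X=\prod_iG/H_i$ with values in a Hilbert bundle. If $u,u'$ are bounded and compactly supported, their pointwise norms are majorized by a $K$-invariant $v\in L^2(X)$. Then $|(\Pi(g)u,u')|\leq(\lambda_X(g)v,v)$, and Fact \ref{fact:CHH} applies.
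\end{proof}

\subsection{The criterion of Benoist and Kobayashi}

The function $\rho_V$ is even. It is additive in short exact sequences of modules, and $\rho_{V^*}=\rho_V$. For dominant $Y\in\fa$ one has $\rho_\fg(Y)=2\delta_G(Y)$. If $\fq=\fm+\fu$ is a Levi decomposition of a parabolic subalgebra, then $\fg/\fq\simeq\fu^*$. Hence on split elements of $\fm$,
\begin{equation}\label{eq:par}
\rho_\fg=\rho_\fm+2\rho_\fu=\rho_\fm+2\rho_{\fg/\fq}.
\end{equation}

\begin{fact}[{\cite[Thm.\ 2.9]{BK-II}}]\label{fact:BK}
Let $H$ be an algebraic subgroup of the semisimple group $G'$. Then $L^2(G'/H)$ is tempered if and only if $2\rho_\fh(Y)\leq\rho_{\fg'}(Y)$ for all split $Y\in\fh$.
\end{fact}

\subsection{Algebraic subgroups}

If $H$ is algebraic, every split element of $\fh$ is $H$-conjugate into the Lie algebra of a fixed maximal split torus of $H$. We also use the following classical results.

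\begin{fact}\label{fact:alg}
\begin{itemize}
\item[(1)] (\cite{BoT,M2}) Let $H$ be a Zariski connected algebraic subgroup of $G$ with unipotent radical $N\neq\{e\}$. There are Levi decompositions $H=SN$ and $Q=MU$, where $Q$ is a proper parabolic subgroup of $G$, such that $S\subset M$ and $N\subset U$.
\item[(2)] (\cite{M1}) If $H$ is a reductive algebraic subgroup, then $G$ has a faithful matrix realization in which $\fg$ and $\fh$ are both stable under transposition.
\item[(3)] (Chevalley, see \cite[Cor.\ 7.9]{Bo}) Let $H$ be a closed subgroup with finitely many components, and $\overline H$ its Zariski closure in $G$. Then $[\overline\fh,\overline\fh]=[\fh,\fh]$.
\end{itemize}
\end{fact}

\section{Proof of Theorems \ref{thm:par} and \ref{thm:main}}\label{sec:pf}

In this section we take Theorem \ref{thm:witness} for granted.

\subsection{Fixed points and stabilizers}

The first lemma is the volume estimate of \cite{BK-I,BK-II}, applied to a product.

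\begin{lemma}\label{lem:nec}
Let $Y\in\fa\cap\fg'$ be dominant, and let $Y_i\in\fh_i$ be conjugate to $Y$. If $\bigotimes_iL^2(G/H_i)$ is tempered, then $\sum_i\rho_{\fg/\fh_i}(Y_i)\geq\delta_G(Y)$.
\end{lemma}

\begin{proof}
After conjugating the $H_i$ we may assume $Y_i=Y$. Choose an $\ad Y$-stable complement $\mathfrak r_i$ of $\fh_i$ in $\fg$, and put $\mathfrak r=\bigoplus_i\mathfrak r_i$. The map $(z_i)\mapsto(\exp(z_i)H_i)$ from $\mathfrak r$ to $X=\prod_iG/H_i$ commutes with $\exp(\R Y)$ and is a diffeomorphism near $0$.

Take coordinates on $\mathfrak r$ in which $Y$ is diagonal, with eigenvalues $y_j$. Let $B$ be a small cube centred at $0$, and view $v=\mathbf 1_B|dz|^{1/2}$ as an element of $L^2(X)$. The integrand defining $(\lambda_X(e^{tY})v,v)$ is non-negative. Keeping only the part over $B\cap e^{t\ad Y}B$, we get for $t\geq0$
\[
(\lambda_X(e^{tY})v,v)\geq\operatorname{vol}(B)\prod_je^{-ty_j/2}\min(1,e^{ty_j})=\operatorname{vol}(B)\,e^{-t\rho_{\mathfrak r}(Y)}.
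\]
Since $v$ is majorized by a $K$-invariant vector, the left side is $O(\Xi(e^{tY}))$. Now \eqref{eq:Xi} gives $\rho_{\mathfrak r}(Y)\geq\delta_G(Y)$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $G'$ act smoothly on $X$, and suppose that the dimension of the stabilizer $\fg'_y$ is constant for $y$ near $x$. Then $\fg'_x$ acts trivially on $T_xX/\fg'\cdot x$.
\end{lemma}

\begin{proof}
The spaces $\fg'_y$ form a vector bundle near $x$. So any $Z\in\fg'_x$ extends to a smooth section $y\mapsto Z(y)\in\fg'_y$. Differentiating $Z(y)\cdot y=0$ at $x$ in a direction $v$ gives $Z\cdot v+dZ(v)\cdot x=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The implication (i) $\Rightarrow$ (ii) is trivial, and (ii) $\Rightarrow$ (iii) is Lemma \ref{lem:nec} with $Y=\gamma^\vee$.

Assume (iii), and put $X=\prod_iG/\overline{H}_i$. By induction in stages, $\Ind_{H_i}^G(\sigma_i)$ is induced from $\overline H_i$. By Lemma \ref{lem:Herz}, it therefore suffices to show that $L^2(X)$ is tempered.

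Suppose it is not. The action of $G'$ on $X$ is algebraic, so its orbits are locally closed, and $L^2(X)$ is a direct integral of the representations $L^2(G'/G'_x)$, cf.\ \cite[Sect.\ 1.2]{BK-II}. The points satisfying the hypothesis of Lemma \ref{lem:generic} form an invariant set of full measure. Hence $L^2(G'/G'_x)$ is non-tempered for one such point $x=(g_i\overline H_i)_i$.

By Fact \ref{fact:BK} and Theorem \ref{thm:witness}, there are $\gamma\in\Gamma$ and $Y\in[\fg'_x,\fg'_x]$ conjugate to $\gamma^\vee$ such that $2\rho_{\fg'_x}(Y)>\rho_{\fg'}(Y)$. Lemma \ref{lem:generic} gives
\[
\rho_{T_xX}(Y)=\rho_{\fg'}(Y)-\rho_{\fg'_x}(Y)<\tfrac12\rho_{\fg'}(Y)=\delta_G(\gamma^\vee).
\]
Put $Y_i=\Ad(g_i^{-1})Y$. By Fact \ref{fact:alg} (3), $Y_i\in[\overline\fh_i,\overline\fh_i]\subset\fh_i$, and $Y_i$ acts trivially on $\overline\fh_i/\fh_i$. Therefore
\[
\rho_{T_xX}(Y)=\sum_i\rho_{\fg/\fh_i}(Y_i)\geq\sum_ie_\gamma(H_i).
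\]
The two displays contradict (iii). \qed

\subsection{Proof of Theorem \ref{thm:par} over $\R$ and $\C$}

Let $P$ be a standard parabolic subgroup with Levi factor $L$, and let $Y\in\fa$ be dominant. The elements of $\fp\cap\Ad(G)Y$ are the $P$-conjugates of the elements of $WY$. For $Z\in\fa$ we have $\rho_{\fg/\fp}(Z)=\frac12\rho_\fg(Z)-\frac12\rho_\fl(Z)$ by \eqref{eq:par}, and $\frac12\rho_\fl(Z)=\max_{w\in W_L}\delta_L(wZ)$. Hence
\begin{equation}\label{eq:min}
\min\{\rho_{\fg/\fp}(Z)\mid Z\in\fp\cap\Ad(G)Y\}=\delta_G(Y)-\max_{w\in W}\delta_L(wY).
\end{equation}
In particular $e_\gamma(P)=\Ht_\gamma(G)-\Ht_\gamma(P)$, and the assertion follows from Theorem \ref{thm:main}. \qed

\medskip
This computation also shows that $\Ht_\gamma(P)=\frac12\max_{w\in W}\rho_\fl(w\gamma^\vee)$, which is non-decreasing in $L$.

\section{Proof of Theorem \ref{thm:witness}}\label{sec:wit}

\subsection{Reduction to edges}

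\begin{lemma}\label{lem:edge}
Let $\Lambda$ be a finite set of linear forms on a real vector space $E$, with common kernel $E_0\neq E$. Let $f=\sum_{\lambda\in\Lambda}c_\lambda|\lambda|-\psi$, where $c_\lambda\in\R$ and $\psi$ is a seminorm vanishing on $E_0$. If $f$ takes a negative value, there is $Y$ with $f(Y)<0$ and
\[
\bigcap_{\lambda\in\Lambda,\ \lambda(Y)=0}\ker\lambda=\R Y+E_0 .
\]
Here an empty intersection means $E$.
\end{lemma}

\begin{proof}
We may assume $E_0=0$. The closed chambers cut out by $\Lambda$ are pointed polyhedral cones covering $E$. On each of them $f$ is a linear form minus a seminorm, so $f(Y+Y')\geq f(Y)+f(Y')$. Write a point where $f<0$ as a sum of vectors on the edges of a chamber. Then $f$ is negative at one of these vectors. An edge spans the intersection of the hyperplanes $\ker\lambda$ that contain it.
\end{proof}

\subsection{The induction}

To make the induction work we add an auxiliary module. Theorem \ref{thm:witness} is the case $V=0$ of the following.

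\begin{prop}\label{prop:ind}
Let $H$ be an algebraic subgroup of $G$, and $V$ a finite-dimensional real algebraic representation of $H$. On the split elements of $\fh$, set
\[
f:=\rho_\fg-2\rho_\fh+2\rho_V.
\]
If $f$ takes a negative value, then $f(Y)<0$ for some coroot vector $Y$ of $\fg$ lying in $[\fh,\fh]$.
\end{prop}

\begin{proof}
We use induction on $\dim\fg+\dim\fh$, and we may assume that $H$ is Zariski connected. Call a triple $(\fg_1,\fh_1,V_1)$ of the same kind a \emph{reduction} if:
\begin{itemize}
\item $\fg_1$ is $\fg$ or a Levi factor of a parabolic subalgebra, and $\fh_1\subset\fh\cap\fg_1$;
\item $\dim\fg_1+\dim\fh_1<\dim\fg+\dim\fh$;
\item its function $f_1$ agrees with $f$ on the split elements of $\fh_1$, and takes a negative value.
\end{itemize}
A maximal split torus of such a Levi factor is maximal split in $G$, and its coroots are coroots of $G$. So the induction hypothesis finishes the proof if a reduction exists. From now on we suppose that there is none.

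\medskip\noindent
\textbf{Step 1.} \emph{$H$ is reductive.}

Otherwise take $H=SN$ and $Q=MU$ as in Fact \ref{fact:alg} (1). On the split elements of $\fs$, formula \eqref{eq:par} gives
\[
f=\rho_\fm+2\rho_\fu-2\rho_\fs-2\rho_\fn+2\rho_V=\rho_\fm-2\rho_\fs+2\rho_{V\oplus\fu/\fn}.
\]
Every split element of $\fh$ is $H$-conjugate into $\fs$. Thus $(\fm,\fs,V\oplus\fu/\fn)$ is a reduction, a contradiction.

\medskip
By Fact \ref{fact:alg} (2) we may now assume that $\fg$ and $\fh$ are stable under $Z\mapsto Z^T$. Let $\fh^\perp\simeq\fg/\fh$ be the orthogonal complement of $\fh$ in $\fg$ for the trace form. It is stable under $\ad\fh$ and under transposition. A subscript ``sym'' will denote the subspace of symmetric matrices.

Let $\mathfrak b$ be a maximal abelian subspace of $\fh_{\rm sym}$. It is the Lie algebra of a maximal split torus of $H$. Hence
\[
\Omega:=\{Y\in\mathfrak b\mid f(Y)<0\}
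\]
is not empty.

\medskip\noindent
\textbf{Step 2.} \emph{If $Y\in\Omega$, $v\in V$ and $Yv=0$, then $\fh v=0$.}

Otherwise the stabilizer $\fh_v$ is a proper algebraic subalgebra of $\fh$ containing $Y$. As $\fh v\simeq\fh/\fh_v$, we have $\rho_V-\rho_\fh=\rho_{V/\fh v}-\rho_{\fh_v}$ on the split elements of $\fh_v$. So $(\fg,\fh_v,V/\fh v)$ is a reduction.

\medskip\noindent
\textbf{Step 3.} \emph{If $Y\in\Omega$, $\xi\in\fh^\perp_{\rm sym}$ and $[Y,\xi]=0$, then $\xi$ is central in $\fg$.}

Suppose that $\xi$ is not central. The eigenspaces $\fg_t$ of $\ad\xi$ have real eigenvalues $t$, and they are mutually orthogonal for the inner product $\operatorname{tr}(ZZ'^T)$. The sum $\fq=\bigoplus_{t\geq0}\fg_t$ is a proper parabolic subalgebra with Levi factor $\fm=\fg_0$.

Let $Z=\sum_{t\geq0}Z_t\in\fh\cap\fq$. Since $[Z,Z^T]\in\fh$ and $\xi\in\fh^\perp$,
\[
0=\operatorname{tr}(\xi[Z,Z^T])=\operatorname{tr}([\xi,Z]Z^T)=\sum_{t>0}t\,\|Z_t\|^2 .
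\]
Hence $\fh\cap\fq$ equals $\fh_1:=\fh\cap\fm$. This gives an exact sequence of $\fh_1$-modules
\[
0\to\fh/\fh_1\to\fg/\fq\to\fg/(\fq+\fh)\to0.
\]
Put $V_1=V\oplus\fg/(\fq+\fh)$. By \eqref{eq:par}, $f=\rho_\fm-2\rho_{\fh_1}+2\rho_{V_1}$ on the split elements of $\fh_1$. As $Y\in\fh_1$, the triple $(\fm,\fh_1,V_1)$ is a reduction.

\medskip
Let $\Lambda$ be the set of non-zero weights of $\mathfrak b$ in $V\oplus\fh^\perp$.

\medskip\noindent
\textbf{Step 4.} \emph{No $\lambda\in\Lambda$ vanishes at a point $Y$ of $\Omega$.}

Suppose $\lambda(Y)=0$. A non-zero vector of weight $\lambda$ in $V$ is killed by $Y$ but not by $\mathfrak b$, against Step 2. If $x\in\fh^\perp$ is a non-zero vector of weight $\lambda$, then $x^T$ has weight $-\lambda$. So $\xi=x+x^T\in\fh^\perp_{\rm sym}$ commutes with $Y$ but not with $\mathfrak b$, against Step 3.

\medskip\noindent
\textbf{Step 5.} \emph{Conclusion.}

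On $\mathfrak b$ we have $f=\rho_{\fh^\perp}+2\rho_V-\rho_\fh$. Since $\Omega\neq\emptyset$, the pair $(\fh,\mathfrak b)$ has a restricted root $\beta$. Let $Y_0\in\mathfrak b\cap[\fh,\fh]$ be its coroot. We show that $Y_0$ has the required properties.

Suppose first that $\Lambda=\emptyset$. Then $f(Y_0)=-\rho_\fh(Y_0)<0$. The simple ideal of $\fh$ containing $Y_0$ acts trivially on $\fh^\perp$, because $Y_0$ does. It is therefore an ideal of $\fg=\fh\oplus\fh^\perp$, and $Y_0$ is a coroot vector of $\fg$.

Suppose now that $\Lambda\neq\emptyset$, and let $\mathfrak b_0$ be the common kernel of $\Lambda$. By Step 4, $\mathfrak b_0$ does not meet $\Omega$. Since $f=-\rho_\fh$ on $\mathfrak b_0$, all roots of $\fh$ vanish on $\mathfrak b_0$. Hence $\mathfrak b_0$ is central in $\fg$, and $f$ is invariant under translation by $\mathfrak b_0$.

Lemma \ref{lem:edge} and Step 4 provide $Y\in\Omega$ with $\mathfrak b=\R Y+\mathfrak b_0$. As $\beta(Y_0)=2$, we have $Y_0\in tY+\mathfrak b_0$ with $t\neq0$. Therefore
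\[
f(Y_0)=|t|f(Y)<0,\qquad \mathfrak b=\R Y_0+\mathfrak b_0 .
\]
No root of $\fh$ vanishes at $Y_0$, so the centralizer of $Y_0$ in $\fh_{\rm sym}$ is $\mathfrak b$. By Step 3, its centralizer in $\fh^\perp_{\rm sym}$ is central in $\fg$. Thus its centralizer in $\fg_{\rm sym}$ lies in $\R Y_0+\mathfrak z(\fg)$.

Consequently a maximal abelian subspace of $\fg_{\rm sym}$ containing $Y_0$ meets $[\fg,\fg]$ in the line $\R Y_0$. So $[\fg,\fg]$ has real rank one, and $Y_0$ is a coroot vector of $\fg$.
\end{proof}

\subsection{$L^p$-estimate for even $p$}

The next statement extends \cite[Thm.\ 4.4]{BIK}, which concerns block diagonal subgroups of $GL_n(\R)$.

\begin{cor}\label{cor:Lp}
Let $G$ be semisimple, $H$ a closed subgroup with finitely many components, and $k\geq1$ an integer. Then $L^2(G/H)$ is almost $L^{2k}$ if and only if $k\,e_\gamma(H)\geq\delta_G(\gamma^\vee)$ for all $\gamma\in\Gamma$.
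\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, the inequalities mean that $\lambda_{G/H}^{\otimes k}$ is tempered. If $\lambda_{G/H}$ is almost $L^{2k}$, this follows from H\"older's inequality and Fact \ref{fact:CHH}. Conversely, if $\lambda_{G/H}^{\otimes k}$ is tempered, then $|(\lambda_{G/H}(g)v,v)|^k\leq\|v\|^{2k}\Xi(g)$ for $K$-invariant $v$. Every bounded half-density with compact support is majorized by such a $v$.
\end{proof}

The example in \cite[Rem.\ 4.2]{BIK} shows that the analogous reduction to coroots fails for the exponent $p=3$.

\section{Pairs of parabolic subgroups in simple groups}\label{sec:list}

In this section $\fg$ is a non-compact real simple Lie algebra, and $P,Q$ are proper parabolic subgroups. We call the pair $(P,Q)$ \emph{tempered} if it satisfies the conditions of Theorem \ref{thm:par}. In real rank one all heights of $P$ and $Q$ vanish, so every pair is tempered. Assume that the real rank $r$ is at least $2$. For the root multiplicities we refer to \cite[Chap.\ X]{H}.

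If $\Sigma$ is of type $A_r$, the Levi factor of $P$ corresponds to a partition of $r+1$. We write $d(P)$ for its largest part.

If $\Sigma$ is of type $B_r$, $C_r$, $D_r$ or $BC_r$, let $m_0,m_1,m_2$ be the multiplicities of $\varepsilon_i\pm\varepsilon_j$, $\varepsilon_i$, $2\varepsilon_i$. Put
\[
c:=\frac{m_1+2m_2}{2m_0}.
\]
For $\mathfrak{so}(p,q)$, $\mathfrak{su}(p,q)$ and $\mathfrak{sp}(p,q)$ with $p\geq q$, this is $\frac{p-q}2$, $\frac{p-q+1}2$ and $\frac{2(p-q)+3}4$ respectively. The root system of a Levi factor of $P$ is $A_{n_1-1}\times\cdots\times A_{n_s-1}\times X_t$. Here $n_1+\cdots+n_s+t=r$, the factor $X_t$ consists of all roots in $t$ of the coordinates, and $t\neq1$ in type $D$. We set $d(P)=\max_jn_j$ and $t(P)=t$.

\begin{theorem}\label{thm:list}
The pair $(P,Q)$ is \emph{not} tempered exactly in the following cases, up to exchanging $P$ and $Q$.
\begin{itemize}
\item[(1)] $\Sigma$ is of type $A_r$ and $d(P)+d(Q)\geq r+3$.
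\item[(2)] $\Sigma$ is of type $B_r$, $C_r$, $D_r$ or $BC_r$, and one of the following holds:
\begin{itemize}
\item[(a)] $t(P)\geq1$, $t(Q)\geq1$ and $t(P)+t(Q)+c>r+1$;
\item[(b)] $d(Q)\geq2(r-t(P))+2$;
\item[(c)] $d(P)=d(Q)=r$ and $c<\frac12$.
\end{itemize}
\item[(3)] $\Sigma$ is exceptional, and the root systems of the two Levi factors appear in Table \ref{tab:exc}.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\caption{Non-tempered pairs for exceptional $\Sigma$}\label{tab:exc}
\[
\begin{array}{|c|l|}
\hline
E_6&(D_5,D_5),\ (D_5,A_5),\ (D_5,D_4)\\
E_7&(E_6,E_6),\ (E_6,D_6),\ (E_6,D_5\times A_1),\ (E_6,D_5),\ (D_6,D_6)\\
E_8&(E_7,E_7)\\
F_4&(C_3,C_3),\text{ only for }\fg=\mathfrak e_{7(-5)}\text{ or }\mathfrak e_{8(-24)}\\
G_2&\text{none}\\
\hline
\end{array}
\]
\end{table}

\begin{proof}
Condition (iii) of Theorem \ref{thm:par} is unchanged when all multiplicities are divided by the same number. We use this freely.

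\medskip\noindent
\textbf{Type $A$.} With multiplicity one, $\Ht_\gamma(P)=d(P)-1$ and $\Ht_\gamma(G)=r$.

\medskip\noindent
\textbf{Types $B$, $C$, $D$, $BC$.} After division by $m_0$, we have $\delta_G=(r-1+c,\dots,1+c,c)$. Up to order and signs, the coordinates of $\delta_L$ are $\frac{n_j-1}2,\frac{n_j-3}2,\dots,\frac{1-n_j}2$ for each $j$, together with $t-1+c,\dots,c$. Let $x_1(P)\geq x_2(P)$ be the two largest of their absolute values. The pair is tempered if and only if
\begin{align}
x_1(P)+x_1(Q)&\leq r-1+c,\label{eq:one}\\
x_1(P)+x_2(P)+x_1(Q)+x_2(Q)&\leq2r-3+2c.\label{eq:two}
\end{align}
In type $D$ only \eqref{eq:two} occurs in Theorem \ref{thm:par}. However \eqref{eq:one} is necessary as well, by Lemma \ref{lem:nec} and \eqref{eq:min} with $Y=(1,0,\dots,0)$.

Now $x_1$ is the larger of $u=\frac{d-1}2$ and $v=t-1+c$, the latter being present only for $t\geq1$. Since $u(P)+u(Q)\leq r-1$, the inequality \eqref{eq:one} fails exactly in the cases (a) and (b).

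Assume \eqref{eq:one}. If $x_2\leq x_1-1$ for one of the two subgroups, then \eqref{eq:two} follows. Otherwise, for each subgroup, at least one of $x_1,x_2$ comes from a factor of type $A$. Then $x_1+x_2\leq2u$ if $t=0$, and $x_1+x_2\leq\max(2u,u+v)$ if $t\geq1$. As $d+t\leq r$, we obtain $x_1+x_2\leq r-2+c$ unless $d=r$, in which case $x_1+x_2=r-1$. So \eqref{eq:two} fails exactly when $d(P)=d(Q)=r$ and $2r-2>2r-3+2c$. This is (c).

\medskip\noindent
\textbf{Type $E$.} Take all multiplicities equal to one. The maximum of $\delta_L(\beta^\vee)$ over the roots $\beta$ of $L$ is the largest height of a root of $L$. It equals $n$, $2n-3$, $11$, $17$, $29$ for a component $A_n$, $D_n$, $E_6$, $E_7$, $E_8$.

Any other root $\beta$ pairs with the roots of $L$ in $\{0,\pm1\}$. So its projection to each component is zero or minuscule. That component then contributes to $\delta_L(\beta^\vee)$ at most
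\[
\tfrac12\lfloor(n+1)^2/4\rfloor\ \ (A_n),\qquad\tfrac{n(n-1)}4\ \ (D_n),\qquad8\ \ (E_6),\qquad\tfrac{27}2\ \ (E_7).
\]
Applied to the proper subdiagrams of the Dynkin diagram, these bounds give the following heights, from which the first three rows of Table \ref{tab:exc} are read off.
\[
\begin{array}{|c|c|l|c|}
\hline
\Sigma&\Ht_\gamma(G)&\text{largest values of }\Ht_\gamma(P)&\text{all others}\\ \hline
E_6&11&D_5:7;\quad A_5,\,D_4:5&\leq4\\
E_7&17&E_6:11;\quad D_6:9;\quad D_5\times A_1,\,D_5:7&\leq6\\
E_8&29&E_7:17&\leq11\\ \hline
\end{array}
\]

\medskip\noindent
\textbf{Type $F_4$.} Give the long roots $\pm\varepsilon_i\pm\varepsilon_j$ multiplicity $1$, and the short roots multiplicity $\tau\in\{1,2,4,8\}$. The values $4$ and $8$ correspond to $\mathfrak e_{7(-5)}$ and $\mathfrak e_{8(-24)}$. If $y_1\geq\cdots\geq y_4$ are the absolute values of the coordinates of $\delta_L$, the two heights are $y_1+y_2$ and $\max(2y_1,\sum_iy_i)$. For $G$ and the four maximal Levi factors one finds:
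\[
\begin{array}{|c|c|c|}
\hline
L&2\delta_L&\text{heights}\\ \hline
F_4&(5\tau+6,\ \tau+4,\ \tau+2,\ \tau)&(3\tau+5,\ 5\tau+6)\\
C_3&(2\tau+1,\ -2\tau-1,\ \tau+2,\ \tau)&(2\tau+1,\ 3\tau+2)\\
B_3&(0,\ \tau+4,\ \tau+2,\ \tau)&\leq(\tau+3,\ 2\tau+3)\\
A_2\times A_1&(\frac\tau2,\ 2-\frac\tau2,\ -\frac\tau2,\ -2-\frac\tau2)&\leq(\tau+3,\ 2\tau+3)\\
A_1\times A_2&(\tau,\ 1-\tau,\ -1-\tau,\ \tau)&\leq(\tau+3,\ 2\tau+3)\\ \hline
\end{array}
\]
Every proper standard Levi factor other than $C_3$ lies in one of the last three, and so obeys the same bound. Hence only the pair $(C_3,C_3)$ can violate (iii), and it does so exactly when $\tau>2$.

\medskip\noindent
\textbf{Type $G_2$.} With multiplicity one, the heights of $G$ are $(3,5)$. For a proper parabolic subgroup, $\delta_L$ is zero or half a root, so the heights are at most $(1,\frac32)$.
\end{proof}

\begin{remark}\label{rem:two}
Take $\fg=\mathfrak{so}^*(12)$, for which $r=3$ and $c=\frac14$. The pair with $t(P)=t(Q)=2$ violates \eqref{eq:one} only. The pair with $d(P)=d(Q)=3$ violates \eqref{eq:two} only. Thus neither element of $\Gamma$ can be omitted from Theorem \ref{thm:par}.
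\end{remark}

\section{Appendix: non-archimedean fields}

We now prove the last assertion of Theorem \ref{thm:par}. Let $G$ be the group of $F$-points of a connected semisimple group over a non-archimedean local field $F$, of any characteristic. Here $\fa$ is the real vector space spanned by the cocharacters of a maximal split torus, $\Sigma$ is the relative root system, and $m_\alpha$ is the dimension of the root space. The heights are defined as before.

Proposition \ref{prop:ind} is replaced by the following lemma on root systems.

\begin{lemma}\label{lem:root}
Let $E\subset\fa^*$ be a subspace spanned by $\Sigma_0=\Sigma\cap E$. Let $b\colon\Sigma\to\mathbb Z$ be equal to $-1$ on $\Sigma_0$ and non-negative elsewhere. Assume that $b(\alpha)$ depends only on the subspace $E+\R\alpha$. If
\[
f=\sum_{\alpha\in\Sigma}m_\alpha b(\alpha)|\alpha|
\]
takes a negative value on $\fa$, then $f(\beta^\vee)<0$ for some $\beta\in\Sigma_0$.
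\end{lemma}

\begin{proof}
We use induction on $\#\Sigma_0$, which is non-zero. Let $\Lambda=\{\alpha\mid b(\alpha)>0\}$.

\emph{Case 1: there are $Y$ with $f(Y)<0$ and $\eta\in\Lambda$ with $\eta(Y)=0$, such that $\eta$ is not orthogonal to $\Sigma_0$.} With $s_\eta$ the reflection in $\eta$, put
\[
b'=b+\mathbf 1_{\Sigma_0}-\mathbf 1_{s_\eta\Sigma_0},\qquad\Sigma_0'=\Sigma_0\cap s_\eta\Sigma_0 .
\]
Since $\eta\notin E$, we have $\Sigma_0'=\Sigma_0\cap\eta^\perp\subsetneq\Sigma_0$. Its span $E'$ lies in $E\cap s_\eta E$, so $\Sigma\cap E'=\Sigma_0'$. Each of the three terms of $b'(\alpha)$ depends only on $E'+\R\alpha$.

If $\alpha\in s_\eta\Sigma_0\setminus\Sigma_0$, then $E+\R\alpha=E+\R\eta$, and so $b(\alpha)=b(\eta)\geq1$. Hence $b'=-1$ on $\Sigma_0'$ and $b'\geq0$ elsewhere. The function $f'$ attached to $b'$ agrees with $f$ on $\ker\eta$, so $f'(Y)<0$. By induction $f'(\beta^\vee)<0$ for some $\beta\in\Sigma_0'$. As $\eta(\beta^\vee)=0$, we get $f(\beta^\vee)<0$.

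\emph{Case 2: there is no such pair $(Y,\eta)$.} Let $\fa_0$ be the common kernel of $\Lambda$. It is stable under $s_\beta$ for $\beta\in\Sigma_0$, because $\Lambda$ is. If some $\beta\in\Sigma_0$ does not vanish on $\fa_0$, then $\beta^\vee\in\fa_0$, and $f(\beta^\vee)<0$.

Otherwise $f$ is invariant under translation by $\fa_0$, and we take $Y$ as in Lemma \ref{lem:edge}. The elements of $\Lambda$ vanishing at $Y$ are orthogonal to $\Sigma_0$. So for any $\beta\in\Sigma_0$ we have $\beta^\vee\in tY+\fa_0$ with $t\neq0$, and $f(\beta^\vee)=|t|f(Y)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:par} over $F$]
Let $ZN$ be the standard minimal parabolic subgroup, where $Z$ is the centralizer of the split torus. Let $K$ be a special maximal compact subgroup adapted to this torus. Define $\nu\colon Z\to\fa$ by $e^{\chi(\nu(z))}=|\chi(z)|$ for rational characters $\chi$, and extend it to $G$ by $\nu(nzk)=\nu(z)$. Let $Z^+$ be the set of $z$ with $\nu(z)$ dominant, so that $G=KZ^+K$. For $\mu\in\fa^*$ put
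\[
\varphi_\mu(g)=\int_Ke^{(\mu+\delta_G)(\nu(xg))}\,dx,\qquad\Xi=\varphi_0 .
\]
Fact \ref{fact:CHH} holds in this setting \cite{CHH}. We need the following further standard facts, in which $z\in Z^+$.
\begin{itemize}
\item $\varphi_{w\mu}=\varphi_\mu$ for $w\in W$ \cite{Ca}.
\item $\nu(Kz)$ lies in the convex hull of $W\nu(z)$ \cite[(4.4.4)]{BrT}.
\item $[K:K\cap zKz^{-1}]\asymp e^{2\delta_G(\nu(z))}$, and $\Xi(z)\leq C(1+\|\nu(z)\|)^de^{-\delta_G(\nu(z))}$ \cite[I.1 and II.1]{Wa}.
\end{itemize}
For dominant $\mu$ they give, with a constant $c_0>0$,
\[
c_0\,e^{(\mu-\delta_G)(\nu(z))}\leq\varphi_\mu(z)\leq e^{\mu(\nu(z))}\,\Xi(z).
\]
For the lower bound one integrates over $K\cap zKz^{-1}$ only.

Let $L_i$ be the Levi factor of $P_i$, and $\mu_i$ the dominant conjugate of $\delta_{L_i}$. The $K$-fixed unit vector of $L^2(G/P_i)$ has coefficient $\varphi_{-\delta_{L_i}}=\varphi_{\mu_i}$. Put
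\[
\Phi=\prod_i\varphi_{\mu_i},\qquad\mu=\sum_i\mu_i-(k-1)\delta_G .
\]
Then $\Phi(z)$ lies between a positive constant times $e^{(\mu-\delta_G)(\nu(z))}$ and a polynomial in $\|\nu(z)\|$ times the same quantity. Condition (iii) says that $\mu(\gamma^\vee)\leq0$ for all $\gamma\in\Gamma$.

Clearly (i) implies (ii). If (ii) holds, then $\Phi\leq\Xi$. Letting $\nu(z)$ tend to infinity along $\R_+\gamma^\vee$, we obtain (iii).

Assume (iii). We claim that $\mu\leq0$ on the dominant chamber. Suppose that $\mu(Y)>0$ with $Y$ dominant. Choose a $W$-conjugate $\Sigma_i$ of the root system of $L_i$ such that $\frac14\sum_{\alpha\in\Sigma_i}m_\alpha|\alpha(Y)|=\mu_i(Y)$. The function
\[
b(\alpha)=\#\{i\mid\alpha\notin\Sigma_i\}-1
\]
satisfies the hypotheses of Lemma \ref{lem:root} with $\Sigma_0=\bigcap_i\Sigma_i$, since each $\Sigma_i$ is the intersection of $\Sigma$ with a subspace.

For $Y'\in\fa$ with dominant conjugate $Y'_+$, the corresponding function $f$ satisfies $f(Y')\geq-4\mu(Y'_+)$, with equality at $Y'=Y$. So $f(Y)<0$, and the lemma gives a root $\beta$ with $\mu((\beta^\vee)_+)>0$. This contradicts (iii), and the claim follows.

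Therefore $\Phi\in L^{2+\varepsilon}(G)$ for all $\varepsilon>0$. As in Lemma \ref{lem:Herz}, the coefficients between bounded sections in $\bigotimes_i\Ind_{P_i}^G(\sigma_i)$ are majorized by multiples of $\Phi$. Hence (i) holds.
\end{proof}

\end{document}
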